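\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathfrak X}

\title[A short proof of the specialization inequality]{A short proof of the
specialization inequality for tropical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

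\begin{document}

\begin{abstract}
We give a short proof of Cartwright's specialization inequality, which bounds
the dimension of a linear series in terms of the tropical complex of a
semistable degeneration. The proof takes place on the given degeneration, and it
needs neither affine strata nor rational points.
\end{abstract}

\maketitle

\section{Introduction}

Baker's specialization inequality~\cite{baker} says that the rank of a divisor
on a curve cannot drop when the divisor is specialized to the dual graph of a
degeneration. Cartwright~\cite{specialization} extended it to all dimensions,
with the tropical complexes of~\cite{complexes} in place of graphs. The purpose
of this paper is to give a simpler proof of his theorem.

Let $\X$ be a regular, strictly semistable degeneration of relative
dimension~$n$ over a discrete valuation ring, with general fiber~$X$ and
tropical complex~$\Delta$. A divisor~$D$ on~$X$ specializes to a
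divisor~$\rho(D)$ on~$\Delta$. The invariant $h^0(\Delta,\rho(D))$ is the least
size of a set of rational points of~$\Delta$ which lies on no effective divisor
linearly equivalent to~$\rho(D)$, or $\infty$ if there is no such finite set.

\begin{thm}[{\cite[Thm.~1.1]{specialization}}]\label{t:specialization}
If $\X$ is robust in dimensions $n-1$ and~$n$, and its locally closed strata of
dimension at most $n-2$ are affine, then every divisor~$D$ on~$X$ satisfies
\begin{equation*}
\dim H^0(X,\cO(D)) \leq h^0(\Delta,\rho(D)).
\end{equation*}
\end{thm}

Robustness in dimension~$d$ asks that on each $d$-dimensional closed stratum of
the special fiber, the smaller strata make up a big divisor. This is automatic
when their complement, the locally closed stratum, is affine
(Lemma~\ref{l:big}). So Theorem~\ref{t:specialization} is a consequence of the
following statement, which is the one we prove.

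\begin{thm}\label{t:points}
Suppose that $\X$ is robust in dimensions $1,\ldots,n$, and let $D$ be a divisor
on~$X$. Then any set of fewer than $\dim H^0(X,\cO(D))$ points of~$\Delta$,
rational or not, lies on an effective divisor linearly equivalent to~$\rho(D)$.
\end{thm}

The proof in~\cite{specialization}, which is the only earlier one we know, lifts
the given points to the general fiber, passes a divisor through the lifts, and
specializes it. This takes two rounds of ramified base change and toroidal
resolution, the second of which rests on the combinatorial semistable reduction
theorem of~\cite{kkmsd}. The structure constants, the divisor theory, and the
hypotheses then have to be carried over to the new models, and a Bertini
argument is needed to show that the points survive specialization.

We neither lift the points nor resolve anything. Each point $p \in \Delta$
defines a monomial valuation~$\nu_p$ on $V = H^0(X,\cO(D))$, and we look for the
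divisor among those of the form
\begin{equation*}
E_\phi = \rho(D) - \div(\phi), \qquad
\phi(p) = \min_j \bigl(\nu_p(f_j) + c_j\bigr),
\end{equation*}
with $f_j \in V$ and $c_j \in \RR$. The real constants take over the role of the
ramified extensions. There are three steps. First, a local computation
identifies the coefficients of~$E_\phi$ along ridges with degrees of line
bundles on curves, and shows that $E_\phi$ is effective. Second, Cramer's rule
gives $f_j$ and~$c_j$ such that, at each of the given points, the minimum is
attained by two sections whose leading terms are not proportional. Third, this
cannot happen at a point outside of~$E_\phi$. The reason is that a rational
function on a stratum is constant once it is regular along the $1$-dimensional
strata, which we deduce from robustness by comparing orders of vanishing. Beyond
basic commutative algebra, we use only the existence of orthogonal bases over a
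complete discretely valued field and, for the balancing condition, the Hodge
index theorem.

Several of the ingredients have precedents. Monomial valuations are standard
(see~\cite{mustata-nicaise}), and for a single section the first step is a
variant of the slope formula of Gubler, Rabinoff, and Werner~\cite{grw}. On
metric graphs, effectivity is preserved under minima by~\cite{hmy}, and Jensen
and Payne~\cite{jensen-payne} locate points of the resulting divisor by watching
which functions attain the minimum. The tropical Cramer's rule of~\cite{rgst} is
the usual way to pass a tropical hypersurface through given points, and
Sumi~\cite{sumi} used a tropical Vandermonde determinant in this way to compute
$h^0$ on tropical tori. Our second step adapts that idea, taking the determinant
over the valued field and using a different basis at each point.

Section~\ref{s:complexes} reviews divisors on tropical complexes, and
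Section~\ref{s:initial} sets up the valuations and their initial forms. The
first two steps are carried out in Section~\ref{s:combinations}, and the third
in Section~\ref{s:proof}.

\section{Tropical complexes}\label{s:complexes}

We follow the conventions of~\cite[Sec.~2]{specialization}. Let $R$ be a
discrete valuation ring with fraction field~$K$, uniformizer~$\pi$ of valuation
$\val(\pi)=1$, and algebraically closed residue field~$k$. The degeneration~$\X$
is a connected regular scheme, flat and proper over~$R$, whose special fiber is
reduced with simple normal crossings. The vertices~$v$ of~$\Delta$ index the
components~$C_v$ of the special fiber. The simplices~$s$ with a given vertex
set~$s_0$ index the connected components~$C_s$ of $\bigcap_{v\in s_0} C_v$. These
are smooth complete varieties over~$k$, called \defi{strata}. A \defi{facet}~$F$
is a simplex of dimension~$n$, so that $C_F$ is a point, and a \defi{ridge}~$r$
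is a simplex of dimension $n-1$, so that $C_r$ is a curve. The structure
constants of~$\Delta$ are $\alpha(v,r) = -C_v\cdot C_r$ for $v \in r_0$. For
fixed~$r$, they add up to the number of facets containing~$r$, because
$\sum_v C_v$ is principal.

We write $s' \succ s$ if $s'$ contains~$s$ and has one more vertex, and we put
$D_s = \sum_{s'\succ s} C_{s'}$. The degeneration is \defi{robust in
dimension~$d$} if $D_s$ is big whenever $\dim C_s = d$, that is, if some
$\lvert mD_s\rvert$ maps $C_s$ birationally onto its image.

\begin{lem}\label{l:big}
The divisor $D_s$ is big if and only if $k(C_s)$ is the fraction field of
$\cO(C_s\setminus D_s)$. In particular, it is big if $C_s\setminus D_s$ is
affine.
\end{lem}

\begin{proof}
The ring $\cO(C_s\setminus D_s)$ is the increasing union of the spaces
$H^0(C_s,\cO(mD_s))$. Each contains~$1$, so it defines a birational map exactly
when it generates the finitely generated field~$k(C_s)$.
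\end{proof}

From now on, $\X$ is robust in dimensions $1,\ldots,n$. Then $D_s\neq 0$
whenever $\dim C_s>0$, and so every simplex lies in a facet.

Let $t_v$ be the barycentric coordinate of the vertex~$v$, extended by zero to
all of~$\Delta$. An affine function on a simplex has \defi{integral slopes} if
it is a real constant plus an integer combination of the~$t_v$. A continuous
function is \defi{PL} if it is affine with integral slopes on each cell of a
finite subdivision of~$\Delta$ into polyhedra with rational slopes. Interiors of
cells and simplices are always relative interiors. If $Q$ is a face of
codimension one of a cell~$P$, and $\psi$ is affine on~$P$ and constant on~$Q$,
then $\partial_{P/Q}\psi$ denotes the derivative of~$\psi$ along the primitive
integral vector, modulo~$Q$, which points into~$P$.

Suppose that near an interior point of a ridge~$r$, a PL function~$\psi$ agrees
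with an affine function~$\psi_F$ on each facet $F\supset r$. Let $\psi_r$ be the
common restriction of the $\psi_F$ to~$r$, let $w_F$ be the vertex of~$F$
opposite~$r$, and put
\begin{equation}\label{eq:ridge}
\delta_r(\psi) = \sum_{F\supset r}\psi_F(w_F)
 - \sum_{v\in r_0}\alpha(v,r)\,\psi_r(v).
\end{equation}
A PL function on an open set is \defi{linear} if it is affine on each facet and
$\delta_r$ vanishes along each ridge. The divisor $\div(\psi)$ of a PL function
is a formal sum of $(n-1)$-cells, taken up to subdivision. The operator $\div$
is characterized by being additive and local, vanishing exactly on linear
functions, and sending $\max(\ell,0)$ to $[\ell=0]$ whenever $\ell$ is an affine
function with primitive integral slope on one facet and $\max(\ell,0)$ extends
by zero to the open set in question~\cite[Prop.~4.1]{complexes}. Near an
interior point of an $(n-1)$-cell~$P$, a PL function which is affine on cells is
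a linear function plus a multiple of such a $\max(\ell,0)$. This gives two rules
for the coefficient of~$P$ in $\div(\psi)$:
\begin{enumerate}
\item[(a)] If $\psi$ is constant on~$P$, it is $\sum_T\partial_{T/P}\psi$,
summed over the $n$-cells $T\supset P$.
\item[(b)] If $P$ lies in a ridge~$r$, it is $\delta_r(\psi)$.
\end{enumerate}

For a formal sum $Z=\sum m_P[P]$ and an $(n-2)$-cell~$Q$, put
$\mult_{Z,Q}(\lambda) = \sum_{P\supset Q} m_P\,\partial_{P/Q}\lambda$. The
sum~$Z$ is a \defi{divisor} if it is \defi{balanced}, meaning that
$\mult_{Z,Q}(\lambda)=0$ for each~$Q$ and each linear function~$\lambda$ near
the interior of~$Q$ which is constant on~$Q$. It is \defi{effective} if all
$m_P\geq 0$, and then its points are those of the cells with $m_P>0$. Divisors
are \defi{linearly equivalent} if they differ by the divisor of a PL function
on~$\Delta$. For a line bundle~$\cL$ on~$\X$, we put
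\begin{equation*}
\rho(\cL) = \sum_r \deg(\cL\vert_{C_r})\,[r].
\end{equation*}
The specialization $\rho(D)$ is $\rho(\cO(\overline D))$, where $\overline D$ is
the closure of~$D$ in~$\X$.

For $s'\succ s$, with extra vertex~$w$, let $t_{s'}$ be the function on the open
star of~$s$ which equals $t_w$ on the simplices containing~$s'$ and is zero on
the others.

\begin{lem}\label{l:dictionary}
We have $\div(t_v)=\rho(\cO(C_v))$. On the open star of~$s$, we have
$\div(t_{s'}) = \sum_{r\supset s}(C_{s'}\cdot C_r)[r]$, where the intersection
numbers are taken in~$C_s$.
\end{lem}

\begin{proof}
Both functions are affine on facets, so only~\eqref{eq:ridge} contributes. If
$v\in r_0$, then $\delta_r(t_v)=-\alpha(v,r)=C_v\cdot C_r$. Otherwise,
$\delta_r(t_v)$ counts the facets containing $v$ and~$r$, that is, the points of
the transverse intersection $C_v\cap C_r$. Likewise, if $s'\subset r$, then
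$\delta_r(t_{s'}) = C_w\cdot C_r = C_{s'}\cdot C_r$, since $C_w$ cuts out
$C_{s'}$ on~$C_s$ near~$C_r$. Otherwise, $\delta_r(t_{s'})$ counts the points of
the transverse intersection $C_{s'}\cap C_r$.
\end{proof}

The next lemma takes care of the balancing condition once and for all. It
combines the commutativity of tropical intersections, as
in~\cite{allermann-rau}, with the Hodge index theorem, as used
in~\cite{complexes}.

\begin{lem}\label{l:balanced}
For any line bundle~$\cL$ on~$\X$ and any PL function~$\phi$ on~$\Delta$, the
formal sum $\rho(\cL)-\div(\phi)$ is a divisor.
\end{lem}

\begin{proof}
Take a subdivision on whose cells $\phi$ is affine, and let $Q$ and~$\lambda$ be
as in the balancing condition. Choose integers~$a_v$ such that
$\psi=\phi-\sum a_vt_v$ is constant on~$Q$. By Lemma~\ref{l:dictionary}, our
formal sum is $\rho(\cM)-\div(\psi)$, where $\cM=\cL(-\sum a_vC_v)$. We treat
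the two terms separately.

For each $(n-1)$-cell $P\supset Q$, let $\theta_P$ be the function near the
interior of~$Q$ which is affine on cells, vanishes on~$Q$ and on the other
$(n-1)$-cells, and has $\partial_{P/Q}\theta_P=1$. Its slopes are rational, so
$\div(\theta_P)=\sum m_{P,P'}[P']$ is defined by linearity. For $P\neq P'$,
rule~(a) gives $m_{P,P'}=\sum_T 1/d_T$. Here $T$ runs over the $n$-cells
containing $P$ and~$P'$, and $d_T$ is the absolute value of the determinant of
the two primitive generators of the plane cone~$T/Q$. Therefore
$m_{P,P'}=m_{P',P}$, and so
\begin{equation*}
\mult_{\div(\psi),Q}(\lambda)
= \sum_{P,P'} m_{P,P'}\,(\partial_{P/Q}\psi)(\partial_{P'/Q}\lambda)
= \mult_{\div(\lambda),Q}(\psi) = 0.
\end{equation*}

If $Q$ meets the interior of a facet, then no cell of $\rho(\cM)$ contains it.
If $Q$ meets the interior of a ridge, then two cells do, and their contributions
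cancel. Otherwise, $Q$ lies in an $(n-2)$-simplex~$q$, and $\lambda$ is a
constant plus $\sum_{r\succ q}\lambda_rt_r$. Since $\div(\lambda)=0$,
Lemma~\ref{l:dictionary} shows that the divisor $\Lambda=\sum\lambda_rC_r$ on
the surface~$C_q$ is orthogonal to all components of~$D_q$. So $\Lambda^2=0$,
and $\Lambda$ is orthogonal to the moving part of~$mD_q$, which is supported
on~$D_q$ and has positive self-intersection for large~$m$. By the Hodge index
theorem, such a divisor is numerically trivial. Thus
$\mult_{\rho(\cM),Q}(\lambda)=\cM\cdot\Lambda=0$.
\end{proof}

\section{Initial forms}\label{s:initial}

We fix a divisor~$D$ on~$X$ and write $\cL=\cO(\overline D)$, so that
$V=H^0(X,\cO(D))$ equals $H^0(\X,\cL)\otimes_RK$. Let $x_v$ denote a local
equation for~$C_v$.

Let $p$ be a point in the interior of a simplex~$s$. For a vector of
non-negative integers $a\in\NN^{s_0}$, put $a\cdot p=\sum a_vt_v(p)$ and
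$\cL_a=\cL(-\sum a_vC_v)\subset\cL$. For real~$\gamma$, let $\cL_{\geq\gamma}$
and $\cL_{>\gamma}$ be the sums of the~$\cL_a$ with $a\cdot p\geq\gamma$ and
with $a\cdot p>\gamma$, respectively. On a neighborhood of~$C_s$,
\begin{equation}\label{eq:graded}
\cL_{\geq\gamma}/\cL_{>\gamma} = \bigoplus_{a\cdot p=\gamma}\cL_a\vert_{C_s}.
\end{equation}
Indeed, the natural map from right to left is surjective. For injectivity, fix
$a$ with $a\cdot p=\gamma$. Every other monomial of weight at least~$\gamma$
lies in the ideal $I=(x_v^{a_v+1} : v\in s_0)$, so it is enough to see that
$ux^a\in I$ implies $u\in(x_v : v\in s_0)$. This follows by cancelling the
factors~$x_v^{a_v}$ one at a time, as each~$x_v$ is a non-zerodivisor modulo
powers of the others.

\begin{defn}
For a non-zero section $f\in H^0(\X,\cL)$, let $\nu_p(f)$ be the
largest~$\gamma$ such that $f$ lies in $\cL_{\geq\gamma}$ near~$C_s$. The
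\defi{initial form} $\init_p f$ is the image of~$f$ in~\eqref{eq:graded} for
this~$\gamma$.
\end{defn}

The largest~$\gamma$ exists by Krull's intersection theorem, since only finitely
many weights $a\cdot p$ lie below any bound. The initial form is a non-zero
global section of a vector bundle on~$C_s$.

To compute it, let $F$ be a facet and trivialize $\cL$ at the point~$C_F$. The
$x_v$ for $v\in F_0$ are a regular system of parameters there. By successive
approximation, $f$ is a series in the~$x_v$ whose non-zero coefficients are
units. The exponents which occur have finitely many minimal elements, and
absorbing each of the other terms into a minimal one gives an \defi{expansion}
\begin{equation*}
f=\sum_{e\in S}u_ex^e,
\end{equation*}
where $S\subset\NN^{F_0}$ is finite and the $u_e$ are units of the completed
local ring $\widehat\cO_{\X,C_F}$. Given a face~$s$ of~$F$, we split the
exponents as $e=(a,b)$, with $a\in\NN^{s_0}$ and $b\in\NN^{F_0\setminus s_0}$.

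\begin{lem}\label{l:expansion}
If $p$ is in the interior of a face~$s$ of~$F$, then
$\nu_p(f)=\min_{e\in S}e\cdot p$. For each~$a$ with $a\cdot p=\nu_p(f)$, the
component of $\init_pf$ in $\cL_a\vert_{C_s}$ is given in
$\widehat\cO_{C_s,C_F}$ by
\begin{equation}\label{eq:component}
\sum_{b\,:\,(a,b)\in S}u_{(a,b)}\,x^b.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be the minimum. After completing at~$C_F$, the section~$f$ lies in
$\cL_{\geq\gamma}$, and its image in~\eqref{eq:graded} has the
components~\eqref{eq:component}. One of these sums is non-empty, and hence
non-zero, as its terms of lowest degree show. On the other hand, $\init_pf$
remains non-zero after completing at~$C_F$, because $C_s$ is integral. Thus
$\gamma=\nu_p(f)$.
\end{proof}

In particular, $p\mapsto\nu_p(f)$ is a PL function on~$\Delta$ which is concave
on each facet. Since $\pi$ is a unit times $\prod_{v\in F_0}x_v$, we have
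$\nu_p(\pi f)=\nu_p(f)+1$. So $\nu_p$ extends to a \defi{norm} on~$V$, written
additively: it is infinite only at~$0$, and it satisfies
$\nu_p(uf)=\val(u)+\nu_p(f)$ for $u \in K$ and
$\nu_p(f+g)\geq\min(\nu_p(f),\nu_p(g))$.

\section{Tropical combinations}\label{s:combinations}

\begin{defn}
A \defi{tropical combination} is a function
$\phi(p)=\min_j(\nu_p(f_j)+c_j)$, given by a finite, non-empty list of non-zero
sections $f_j\in V$ and real numbers~$c_j$. We put
$E_\phi=\rho(D)-\div(\phi)$. The section~$f_j$ is \defi{active} at~$p$ if its
term attains the minimum there. We say that a non-zero section~$f$ is
\defi{proportional to~$g$ at~$p$} if $\nu_p(f-ug)>\nu_p(f)$ for some $u\in K$.
\end{defn}

To \defi{rescale} a term is to replace $(f_j,c_j)$ with $(\pi^mf_j,c_j-m)$ for
some integer~$m$. This has no effect on~$\phi$, on activity, or on
proportionality. The following lemma is the only local computation that we need.

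\begin{lem}\label{l:local}
Let $p$ be in the interior of a simplex~$s$, and suppose that the tropical
combination~$\phi$ is affine near~$p$ on each facet containing~$s$. After
rescaling, the sections active at~$p$ lie in $H^0(\X,\cL)$, and there are a
vector~$a$ and an invertible subsheaf $\cN\subset\cL_a\vert_{C_s}$ such that:
\begin{enumerate}
\item The initial forms of the active sections are sections of~$\cN$, and they
have no common zero at any point $C_F$ with $F\supset s$.
\item Near~$p$, we have $E_\phi=\sum_{r\supset s}\deg(\cN\vert_{C_r})[r]$.
\end{enumerate}
\end{lem}

\begin{proof}
We discard the inactive terms, which does not change $\phi$ near~$p$, and
rescale so that all $f_j$ lie in $H^0(\X,\cL)$. On a facet $F\supset s$,
Lemma~\ref{l:expansion} writes $\phi$ as the minimum of the affine functions
$\sum_{v\in F_0}(e_v+c_j)t_v$, where $e$ runs over the exponents in an expansion
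of~$f_j$. Consider those which attain the minimum at~$p$. There is at least one
for each~$j$. Since $\phi\vert_s$ is affine near the interior point~$p$, they
all agree with~$\phi$ on a neighborhood of~$p$ in~$s$. So the vector
$(e_v+c_j)_{v\in s_0}$ is the same for all of them, and for all~$F$.

It follows that the $c_j$ differ by integers, and we rescale to make them all
equal to the smallest one,~$c$. Applied to the rescaled sections, the previous
paragraph gives a single $a\in\NN^{s_0}$ such that, for all $F$ and~$j$, the
exponents of~$f_j$ minimizing $e\cdot p$ are those of the form $(a,b)$. Thus
each $\init_pf_j$ is a section of $\cL_a\vert_{C_s}$. For $s'\succ s$, let
$b_{s'}$ be the least order of vanishing of these sections along~$C_{s'}$. They
are then sections of
\begin{equation*}
\cN=\cL_a\vert_{C_s}\Bigl(-\sum_{s'\succ s}b_{s'}C_{s'}\Bigr).
\end{equation*}

Fix $F\supset s$, and let $B$ be the set of~$b$ such that $(a,b)$ is an exponent
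of some~$f_j$. Near~$p$ in~$F$,
\begin{equation*}
\phi=c+\sum_{v\in s_0}a_vt_v+\min_{b\in B}\sum_{w\in F_0\setminus s_0}b_wt_w.
\end{equation*}
As this is affine, a single $b^F\in B$ attains the minimum for all small
$t_w\geq0$, which means that $b^F\leq b$ coordinatewise for every $b\in B$.
By~\eqref{eq:component}, all the $\init_pf_j$ are divisible by $x^{b^F}$
at~$C_F$, and one of them is $x^{b^F}$ times a unit. Hence the entries of~$b^F$
are the $b_{s'}$ with $s'\subset F$, and (1) holds. It also follows that
$\phi=c+\sum a_vt_v+\sum b_{s'}t_{s'}$ near~$p$, and then
Lemma~\ref{l:dictionary} gives~(2).
\end{proof}

\begin{prop}\label{p:effective}
For any tropical combination~$\phi$, the sum $E_\phi$ is an effective divisor
linearly equivalent to~$\rho(D)$. If $p$ is not on~$E_\phi$, then $\phi$ is
affine near~$p$ on each facet containing~$p$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:balanced}, $E_\phi$ and $\rho(D)$ are divisors, and they are
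linearly equivalent by definition. Subdivide each facet into the domains of
linearity of the concave function~$\phi$, and let $P$ be an $(n-1)$-cell. If $P$
meets the interior of a facet, then $\phi$ bends downward across~$P$.
Subtracting an affine function and using rule~(a), we see that $P$ has positive
coefficient in~$E_\phi$. This also proves the last assertion. If $P$ lies in a
ridge~$r$, then Lemma~\ref{l:local} applies at an interior point of~$P$, with
$s=r$. The coefficient of~$P$ is therefore the degree of a line bundle on~$C_r$
with a non-zero section, and so it is non-negative.
\end{proof}

We now choose the tropical combination. We use the fact that if $K$ is complete,
then any norm~$\nu$ on a finite-dimensional $K$-vector space has an orthogonal
basis~\cite[Sec.~2.4]{bgr}. In other words, there are a basis~$(\ell_j)$ of the
dual space and real numbers~$w_j$ such that
$\nu(f)=\min_j(\val\ell_j(f)+w_j)$ for all~$f$.

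\begin{lem}\label{l:cramer}
Suppose that $R$ is complete and that $\dim V=m+1$. For any points
$p_1,\ldots,p_m$ of~$\Delta$, there is a tropical combination which has, at
each~$p_i$, two active sections that are not proportional at~$p_i$.
\end{lem}

\begin{proof}
For each~$i$, write
$\nu_{p_i}(f)=\min_j(\val\ell_{i,j}(f)+w_{i,j})$, where
$\ell_{i,0},\ldots,\ell_{i,m}$ is a basis of~$V^*$. Fix a non-zero alternating
$(m+1)$-linear form $\det$ on~$V^*$. For each
$J=(j_1,\ldots,j_m)\in\{0,\ldots,m\}^m$, define $f_J\in V$ and $c_J\in\RR$ by
\begin{equation*}
\ell(f_J)=\det(\ell_{1,j_1},\ldots,\ell_{m,j_m},\ell)
\quad\text{for all }\ell\in V^*,
\qquad c_J=\sum_{i=1}^mw_{i,j_i}.
\end{equation*}
Some $f_J$ is non-zero, since we can successively choose the $\ell_{i,j_i}$ to
be linearly independent. Let $\phi$ be the tropical combination given by the
pairs $(f_J,c_J)$ with $f_J\neq0$.

Fix~$i$. Then
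\begin{equation*}
\phi(p_i)=\min_{J,\,j}\bigl(\val\det(\ell_{1,j_1},\ldots,\ell_{m,j_m},
\ell_{i,j})+c_J+w_{i,j}\bigr),
\end{equation*}
and the quantity being minimized is symmetric in $j_i$ and~$j$. Take $(J,j)$
attaining the minimum, and let $J'$ be $J$ with $j_i$ replaced by~$j$. By the
symmetry, $f_J$ and~$f_{J'}$ are both active at~$p_i$. However,
$\ell_{i,j}(f_{J'})$ is a determinant with a repeated argument, so it vanishes.
Thus, for all $u\in K$,
\begin{equation*}
\nu_{p_i}(f_J-uf_{J'})\leq\val\ell_{i,j}(f_J)+w_{i,j}=\nu_{p_i}(f_J).
\qedhere
\end{equation*}
\end{proof}

\begin{ex}
Let $\X$ be the conic $xy=\pi z^2$ in~$\PP^2_R$ and let $D$ be the point
$(1:0:0)$. The space~$V$ has basis $1$ and~$x/z$. We can identify $\Delta$ with
$[0,1]$ so that $\rho(D)=[0]$, $\nu_t(1)=0$, and $\nu_t(x/z)=t$. No single
section gives a divisor through a point $0<p<1$. But our basis is orthogonal
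for~$\nu_p$, and Lemma~\ref{l:cramer} produces $\phi(t)=\min(t,p)$, for which
$E_\phi=[p]$.
\end{ex}

\section{Proof of the specialization inequality}\label{s:proof}

It remains to show that the divisor coming from Lemma~\ref{l:cramer} passes
through the given points.

\begin{lem}\label{l:support}
Let $\phi$ be a tropical combination and let $p$ be a point not on~$E_\phi$.
Then any two sections active at~$p$ are proportional at~$p$.
\end{lem}

We first isolate the consequence of robustness on which this depends. Let $Z_s$
be the union of the strata of dimension at most~$1$ contained in~$C_s$. It is
non-empty, since $s$ lies in a facet.

\begin{lem}\label{l:constant}
A rational function on~$C_s$ which is regular at every point of~$Z_s$ is
constant.
\end{lem}

\begin{proof}
We use induction on $\dim C_s$. If it is at most~$1$, then $Z_s=C_s$ is a
complete variety and the claim is clear. Otherwise, let $B_1,\ldots,B_l$ be the
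components of~$D_s$, and pick points $z_i\in B_i\cap Z_s$. Each $B_i$ is a
stratum, so by induction, a rational function which is regular along~$Z_s$
restricts to a constant on each~$B_i$. Suppose that such a function~$g_0$ is not
constant, and let $\gamma_i$ be its value on~$B_i$. Then
$g=\prod_i(g_0-\gamma_i)$ is non-zero, is regular along~$Z_s$, and vanishes on
every~$B_i$.

Since $\dim C_s\geq2$, there is a prime divisor~$H_i$ through~$z_i$ which is not
a component of~$D_s$. By Lemma~\ref{l:big}, a local equation for~$H_i$ is a
quotient of two elements of $\cO(C_s\setminus D_s)$, and the numerator must
vanish on~$H_i$. The product of these numerators is a non-zero function
$h\in\cO(C_s\setminus D_s)$ which vanishes on every~$H_i$. It is not constant,
so it has a pole along some~$B_i$. Thus there are positive integers $a$ and~$b$
with
\begin{equation*}
\frac ab=\max_i\frac{-\ord_{B_i}h}{\ord_{B_i}g}.
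\end{equation*}
The function $g^ah^b$ has no pole along any~$B_i$. Its poles are therefore among
those of~$g$, and since $C_s$ is smooth, it is regular along~$Z_s$. So it
restricts to a constant on each~$B_i$. This constant is zero, because $g^ah^b$
vanishes on~$H_i$ and hence at~$z_i$. But $g^ah^b$ has order zero along
any~$B_i$ which attains the maximum, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:support}]
Let $s$ be the simplex with $p$ in its interior. By
Proposition~\ref{p:effective}, we can apply Lemma~\ref{l:local} at~$p$. Since
$E_\phi$ is zero near~$p$, the resulting line bundle~$\cN$ has degree zero on
each curve $C_r\subset C_s$. A general $k$-linear combination~$\sigma$ of the
initial forms of the active sections is a section of~$\cN$ which vanishes at
none of the points $C_F\in C_s$. Each~$C_r$ contains such a point, so
$\sigma\vert_{C_r}$ is a non-zero section of a line bundle of degree zero. Thus
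$\sigma$ has no zeros on~$Z_s$.

For each active section~$f$, the ratio $(\init_pf)/\sigma$ is then regular
along~$Z_s$, and so it is constant by Lemma~\ref{l:constant}. Therefore, the
initial forms of any two active sections $f$ and~$g$ differ by a factor
in~$k^*$. Lifting this factor to $u\in R$, we get $\nu_p(f-ug)>\nu_p(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points}]
Passing to the completion of~$R$ changes neither the special fiber nor the
completed local rings at its points, and it preserves $\Delta$, $\rho(D)$, and
$\dim V$. So we may take $R$ to be complete. There is nothing to prove if $V=0$.
Otherwise, write $\dim V=m+1$ and enlarge the given set to a list
$p_1,\ldots,p_m$. Let $\phi$ be the tropical combination from
Lemma~\ref{l:cramer}. By Proposition~\ref{p:effective}, $E_\phi$ is an effective
divisor linearly equivalent to~$\rho(D)$, and by Lemma~\ref{l:support} it
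contains every~$p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:specialization}]
By Lemma~\ref{l:big}, the hypotheses make $\X$ robust in dimensions
$1,\ldots,n$. By Theorem~\ref{t:points}, a set of rational points which lies on
no effective divisor linearly equivalent to~$\rho(D)$ has at least
$\dim H^0(X,\cO(D))$ elements.
\end{proof}

\end{document}
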